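\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\DeclareMathOperator{\PD}{PD}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\Thur}[1]{\left\| #1 \right\|_T}
\newcommand{\Comp}{\operatorname{x}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Minimal genus and essential spheres]{Minimal genus and essential spheres in circle bundles over 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the circle bundles over closed 3-manifolds in which the
complexity of every homology class is bounded below by its absolute
self-intersection plus the Thurston norm of its projection. They are the bundles
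in which every 2-sphere is rationally null-homologous. This extends theorems of
Kronheimer, Friedl-Vidussi and Nagel to their largest possible range, which includes
all irreducible base manifolds and many reducible ones.

In an arbitrary circle bundle the bound holds for every class orthogonal to
the spheres, and it is attained asymptotically in finite covers. Without passing
to covers the error can be arbitrarily large, even for products of a circle
with hyperbolic 3-manifolds.
\end{abstract}
\maketitle

\section{Introduction}
How simple can an embedded surface in a given homology class be?
Following Thurston \cite{Thurston86}, we measure a closed oriented surface $\Sigma$
with components $\Sigma_i$ by
\[ \chi_-(\Sigma) := \sum_i \max\left(0,-\chi(\Sigma_i)\right). \]
Minimising $\chi_-$ over the embedded representatives of a class gives
the Thurston norm $\Thur{\cdot}$ on the second homology of a $3$-manifold, and
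the complexity function $\Comp$ on the second homology of a $4$-manifold.
For an oriented circle bundle $p\colon W\to N$ over a closed oriented $3$-manifold,
and a class $\sigma\in H_2(W;\IZ)$, we study the inequality
\begin{equation}\label{Ineq}
\Comp(\sigma)\geq|\sigma\cdot\sigma|+\Thur{p_*\sigma}.
\end{equation}

Kronheimer \cite{Kronheimer98, Kronheimer99} proved \eqref{Ineq} for the trivial bundle over an irreducible
$3$-manifold whose Thurston norm is not identically zero. Friedl and Vidussi \cite{FV14} treated all but
finitely many bundles over each irreducible $N$ with virtually RFRS fundamental group.
The most general result so far, see the survey \cite{DL23}, is that of Nagel \cite{Nagel14}.
It covers all bundles over an irreducible $N$ which is neither Seifert fibred nor covered by a torus bundle.

Our main result, Theorem~\ref{Thm:Main}, makes no assumption on the $3$-manifold or on the bundle.
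Call a second homology class \emph{spherical} if it is in the image of the Hurewicz map, and
call $\sigma\in H_2(W;\IZ)$ \emph{admissible} if $\sigma\cdot\rho=0$ for all spherical classes $\rho$.

\begin{thm*}
Let $p\colon W\to N$ be an oriented circle bundle over a closed oriented $3$-manifold.
Then every admissible class $\sigma\in H_2(W;\IZ)$ satisfies
\[ \Comp(\sigma)\geq|\sigma\cdot\sigma|+\Thur{p_*\sigma}. \]
\end{thm*}

If $N$ is irreducible, then $\pi_2(W)=0$ and every class is admissible.
For the irreducible manifolds left out in Nagel's theorem we even obtain equality for all
bundles and all classes, see Corollary~\ref{Cor:Seifert}. Some of these manifolds are within reach of the earlier methods,
and Nakashima \cite{Nakashima19} computed the minimal genus in $S^1\times N$ when $N$ is a circle bundle
over a surface of positive genus.
In Theorem~\ref{Thm:Range} we find the exact range of the inequality.

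\begin{thm*}
For an oriented circle bundle $p\colon W\to N$ over a closed oriented $3$-manifold the following are equivalent.
\begin{enumerate}
\item Inequality \eqref{Ineq} holds for all $\sigma\in H_2(W;\IZ)$.
\item Every spherical class of $W$ is torsion.
\item Either $b_2(W)=0$, or $N$ has no summand $S^1\times S^2$ and the Euler class
is non-torsion on at most one prime summand of $N$.
\end{enumerate}
\end{thm*}

It is natural to ask whether \eqref{Ineq} is an equality. This is so in many cases, but Friedl and Vidussi
\cite[Section 1.3]{FV14} suggested that it may fail for some products. Theorems~\ref{Thm:Stable} and~\ref{Thm:Examples} show
that equality holds in the limit over finite covers, and that it can fail by any amount before the limit is taken.
They also show that admissibility is the right hypothesis for each individual class of non-zero square.

\begin{thm*}
\begin{enumerate}
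\item Let $p\colon W\to N$ be as above. Let $N_k\to N$ be a cofinal tower of finite regular covers, of degrees $D_k$,
and let $\sigma_k$ be the transfer of $\sigma\in H_2(W;\IZ)$ to the pulled back bundle. Then
\[ \lim_{k\to\infty}\frac{\Comp(\sigma_k)}{D_k}\leq|\sigma\cdot\sigma|+\Thur{p_*\sigma}, \]
with equality if and only if $\sigma$ is admissible or $\sigma\cdot\sigma=0$.
\item For every $n$ there are a closed hyperbolic $3$-manifold $N$ and a class $\sigma\in H_2(S^1\times N;\IZ)$
with $\sigma\cdot\sigma=0$ and $\Comp(\sigma)\geq\Thur{p_*\sigma}+n$.
\end{enumerate}
\end{thm*}

In particular $\Comp$ is not multiplicative under finite covers of these products; compare
\cite[Question 7.8]{Kronheimer98} and \cite[Section 1.3]{FV14}. We do not determine $\Comp(\sigma)$ itself in general,
nor the value of the limit when the inequality in the first statement is strict.

The proofs in \cite{FV14} and \cite{Nagel14} look for Seiberg-Witten basic classes in finite covers of $N$.
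If $N$ has two summands with positive first Betti number, then no finite cover has any. We proceed in two steps instead.

The first step deals with the trivial bundle. As in Kronheimer's work we start from taut foliations and unwrap the circle factor.
We embed the connected sum $N$ in a closed symplectic $4$-manifold, adapting the construction used for irreducible manifolds by
Kronheimer-Mrowka \cite{KM04} and Ozsv\'ath-Szab\'o \cite{OS04}. A surface in $S^1\times N$ is cut open, stacked many times in a collar of $N$,
and closed up. The leading term of the adjunction inequality for the resulting surfaces is \eqref{Ineq}.

The second step removes the Euler class. We borrow from Nagel \cite{Nagel14} the idea of piping a surface off a loop
and making the cost negligible in a large cover. He uses a single loop to make the Euler class generic.
We clear a whole graph, which carries a multiple of the dual of the Euler class and which is small by L\"uck's approximation theorem.
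The piped surface then lies over a link exterior on which the bundle is virtually trivial, and the first step applies to the double of a cover of this exterior.

\subsection{Conventions}
Manifolds are smooth, compact and oriented. Embeddings are smooth; for locally flat surfaces
the analogue of \eqref{Ineq} fails, see \cite{Nakashima19}.
Surfaces may be disconnected, while $3$-manifolds are connected, and $N$ is always a closed $3$-manifold.
Homology has integer coefficients unless stated otherwise. Circle bundles are oriented, and $e\in H^2(N)$ is the Euler class
of $p\colon W\to N$. The transfer of a finite cover $g$ is written $g^!$.
For a closed surface $S$ we let $h(S)$ be the number of components which are not spheres.

\section{The Thurston norm}
We collect the facts about surfaces in $3$-manifolds that we need.
The first is \cite[Corollary 6.18]{Gabai83}.

\begin{thm}[Gabai]\label{Thm:Gabai}
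Every map $f\colon\Sigma\to N$ from a closed surface satisfies $\chi_-(\Sigma)\geq\Thur{f_*[\Sigma]}$.
\end{thm}

Thus maps between closed $3$-manifolds do not increase the Thurston norm. Since the norm is homogeneous
\cite{Thurston86}, it also follows that $\Thur{g^!\phi}=\deg g\cdot\Thur\phi$ for a finite cover $g$.

\begin{lem}\label{Lem:Link}
Let $S$ be a properly embedded surface with components $S_j$ in a $3$-manifold $M$. Every $\gamma\in H_1(M)$
is represented by a link in the interior of $M$ which meets each $S_j$ transversely in $|S_j\cdot\gamma|$ points.
\end{lem}
\begin{proof}
If a representing link meets $S_j$ in two points of opposite sign, join them by an arc in $S_j$ which misses the other
intersection points. A band move along this arc removes both points.
\end{proof}

The \emph{dual graph} of $S\subset M$ has a vertex for each component of $M\setminus S$ and an edge for each
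component of $S$, directed from its negative to its positive side. To \emph{add a pipe} is to perform
an ambient surgery, compatible with the orientation, along an arc which meets the surface only in its end points.
This preserves the homology class. The next argument is standard, compare \cite[Section 6]{McMullen02}.

\begin{lem}\label{Lem:Fold}
Let $S$ be a properly embedded surface in a $3$-manifold $M$. By successively adding pipes, each between two different
components, one obtains a surface $S'$ with the following properties.
\begin{enumerate}
\item The dual graph of $S'$ is a directed path, possibly of length zero, or a directed cycle.
\item For each $\gamma\in H_1(M)$, all components of $S'$ have the same intersection number with $\gamma$.
\item If $S$ is closed, then $h(S')\leq h(S)$ and $\chi_-(S')\leq\chi_-(S)+2h(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
If two edges start at the same vertex, or end at the same vertex, join the two components by a pipe through
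the corresponding region. This lowers the number of components, so the process stops. In the end each vertex of the
connected dual graph has at most one incoming and one outgoing edge, which is (1). Algebraically, a $1$-cycle enters each
region as often as it leaves it, which gives (2). For (3), note that $\chi_-+2h$ is twice the total genus.
A pipe between different components preserves the total genus and does not increase $h$.
\end{proof}

\section{Connected sums and finite covers}
\subsection{The prime decomposition}\label{Sec:Prime}
We write
\[ N=Y_1\#\cdots\#Y_r\#\,s(S^1\times S^2) \]
with $Y_i$ irreducible, and we denote the disjoint punctured summands by $Y_i^\circ\subset N$.
The \emph{standard spheres} of $N$ are the $r$ spheres $\partial Y_i^\circ$ together with one non-separating sphere in each
summand $S^1\times S^2$. They generate $\pi_2(N)$ as a $\pi_1(N)$-module. Indeed, attaching $3$-cells along them gives,
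up to homotopy, a wedge of the $Y_i$, circles and a $3$-sphere, and this space has trivial $\pi_2$ by the sphere theorem.
In particular, a class in $H_1(N)$ has zero intersection with all spherical classes if and only if it lies in
$\bigoplus_i H_1(Y_i^\circ)$.

\begin{lem}\label{Lem:PosBetti}
There is a finite cover of $N$ which is a connected sum of copies of $S^1\times S^2$ and of irreducible manifolds
with positive first Betti number.
\end{lem}
\begin{proof}
If $\pi_1(Y_i)$ is finite, then $Y_i$ is covered by $S^3$. Otherwise $Y_i$ has an irreducible finite regular cover with $b_1>0$.
Both facts rest on geometrisation, and the second on Agol's theorem \cite{Agol13}; see \cite{AFW15}. Let $Q_i$ be the deck groups.
The kernel of $\pi_1(N)\to\prod_iQ_i$ defines a cover which is a connected sum of copies of these covers and of $S^1\times S^2$.
\end{proof}

\subsection{Small graphs carrying homology}
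A \emph{cofinal tower} in a group is a decreasing sequence of normal subgroups of finite index with trivial intersection.
We use the same name for the associated covers. Cofinal towers exist in all $3$-manifold groups, by
\cite{Hempel87} and geometrisation.

\begin{thm}[L\"uck, Lott-L\"uck]\label{Thm:Lueck}
Let $G$ be the fundamental group of a closed aspherical $3$-manifold and $(G_k)$ a cofinal tower. Then $b_1(G_k)/[G:G_k]\to0$.
\end{thm}
\begin{proof}
The limit is the first $L^2$-Betti number \cite{Lueck94}, which vanishes by \cite{LottLueck95} and geometrisation.
\end{proof}

We need the homology to be carried by a graph of small length, and not merely of small rank.
The proof is in the spirit of the rewiring arguments of \cite{AGN17}.

\begin{prop}\label{Prop:Sparse}
Let $G$ and $(G_k)$ be as in Theorem~\ref{Thm:Lueck}. Let $\Theta$ be a finite wedge of circles with an epimorphism
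$\pi_1(\Theta)\to G$, and let $\Theta_k\to\Theta$ be the cover given by $G_k$. For each $\eps>0$ and all large $k$ there is a connected
subgraph $\Gamma\subset\Theta_k$ with at most $\eps[G:G_k]$ edges such that $H_1(\Gamma;\IQ)\to H_1(G_k;\IQ)$ is onto.
\end{prop}
\begin{proof}
Put $D=[G:G_k]$. Let $\beta(R)$ be the number of elements of $G$ of word length at most $R$ in the generators given by $\Theta$.
A group of at most linear growth is virtually cyclic \cite{WD84}, and $G$ is not. So we can fix an integer $R$ with
$(4R+1)/\beta(R)\leq\eps/2$. For large $k$, every ball of radius $R$ in $\Theta_k$ has $\beta(R)$ vertices, and
$(4R+1)\,b_1(G_k)\leq\eps D/2$.

Choose a maximal set $P$ of vertices with pairwise distances greater than $2R$. The balls of radius $R$ about them are disjoint, so
$|P|\leq D/\beta(R)$. For each vertex $v$ choose a path $w_v$ of length at most $2R$ from $v$ to $P$, constant if $v\in P$.
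An edge $a$ from $u$ to $v$ gives a path $w_u^{-1}aw_v$ of length at most $4R+1$ between points of $P$.
Regard these paths as the edges of an abstract graph $\Lambda$ with vertex set $P$. Replacing every edge of an edge path in $\Theta_k$ by the
associated edge of $\Lambda$ shows that $\Lambda$ is connected, and that the natural map $\Lambda\to\Theta_k$ is onto on $H_1$.

Hence the fundamental cycles of a spanning tree of $\Lambda$ span $H_1(G_k;\IQ)$, and $b_1(G_k)$ of them suffice.
Let $\Gamma$ be the image in $\Theta_k$ of the tree and of the corresponding $b_1(G_k)$ further edges. It has at most
$(4R+1)(|P|+b_1(G_k))\leq\eps D$ edges.
\end{proof}

\section{Connected sums in symplectic 4-manifolds}
The goal of this section is Proposition~\ref{Prop:Embed}. Gauge theory enters the article only through the following
form of the adjunction inequality.

\begin{thm}\label{Thm:Adjunction}
Let $X$ be a closed connected symplectic $4$-manifold with $b_2^+(X)\geq2$. Every closed embedded surface $F\subset X$ satisfies
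\[ \chi_-(F)\geq F\cdot F+|\langle c_1(X),[F]\rangle|. \]
\end{thm}
\begin{proof}
By Taubes \cite{Taubes94, Taubes96}, $c_1(X)$ is a basic class and $X$ has simple type. For connected $F$ of positive genus the
inequality is proved in \cite{KM94, MST96} if $F\cdot F\geq0$, and in \cite[Corollary 1.7]{OS00} if $F\cdot F<0$.
Adding a trivial handle to a sphere changes neither side. The general case follows by summing over the components.
\end{proof}

The boundary of a symplectic $4$-manifold is \emph{weakly convex} if it carries a positive contact structure on which the symplectic form
is positive. The boundary need not be connected. We use two facts about such manifolds. Attaching a Weinstein $1$-handle, or a Weinstein
$2$-handle along a Legendrian knot, preserves weak convexity \cite{Weinstein91, EH02}. A compact symplectic $4$-manifold with
weakly convex boundary embeds symplectically in a closed one \cite{Eliashberg04, Etnyre04}.

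\begin{thm}[Gabai, Eliashberg-Thurston]\label{Thm:Foliation}
Let $Y$ be a closed irreducible $3$-manifold with $b_1(Y)>0$ and let $\phi\in H_2(Y)$. Then $[-1,1]\times Y$ has a symplectic form $\omega$,
compatible with the orientation, with weakly convex boundary and $\langle c_1(\omega),\phi\rangle=-\Thur\phi$.
\end{thm}
\begin{proof}
We may assume $\phi\neq0$. By \cite[Theorem 5.5]{Gabai83}, a norm minimising surface for $\phi$ is a union of leaves of a cooriented
taut foliation $\mathcal F$. So the Euler class of $T\mathcal F$ takes the value $-\Thur\phi$ on $\phi$.
The construction in \cite[Section 3.2]{ET98} takes a closed $2$-form which is positive on $T\mathcal F$, and a positive and a negative contact
structure close to $T\mathcal F$, and produces $\omega$ with $c_1(\omega)$ equal to this Euler class.
The foliation need not be smooth along toral leaves. In that case it is isotopic to an everywhere taut foliation with smooth leaves and
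continuous tangent planes \cite{CKR19}, for which the $2$-form and the contact structures are provided by \cite{Bowden16, KR17}.
\end{proof}

\begin{prop}\label{Prop:Embed}
Suppose that all summands $Y_i$ of $N$ have $b_1(Y_i)>0$. Let $\phi\in H_2(N)$, and let $\gamma\in H_1(N)$ have zero intersection with all spherical classes.
Then there is a closed connected symplectic $4$-manifold $X$ with $b_2^+(X)\geq2$ which contains an oriented codimension zero submanifold
\[ V_-\cup_{\{0\}\times N}([0,1]\times N)\cup_{\{1\}\times N}V_+ \]
such that $\gamma$ vanishes in $H_1(V_-)$ and in $H_1(V_+)$, and $|\langle c_1(X),\phi\rangle|\geq\Thur\phi$.
\end{prop}
\begin{proof}
Write $\gamma=\sum_{i=1}^r\gamma_i$ and $\phi=\phi_0+\sum_{i=1}^r\phi_i$, where $\gamma_i$ and $\phi_i$ lie in $Y_i^\circ$ and $\phi_0$
is a combination of the non-separating standard spheres. Then $\Thur\phi\leq\sum_{i=1}^r\Thur{\phi_i}$, with the norms on the right taken in the $Y_i$.

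Equip $[-1,1]\times Y_i$ with the form that Theorem~\ref{Thm:Foliation} gives for $\phi_i$. To each of its two boundary components attach a Weinstein
$2$-handle along a Legendrian knot representing $\gamma_i$. The hypersurface $\{0\}\times Y_i$ divides the result into a lower half $A_i$ and an upper half $B_i$,
and $\gamma_i$ bounds in both. Let $B_0$ be a Stein domain with $b_2^+\geq2$, for example the Milnor fibre of $x^2+y^3+z^7$.
Join the contact boundary of each $B_i$ to $\partial B_0$ by a Weinstein $1$-handle. We obtain a connected symplectic manifold $V$ with weakly convex boundary.
Embed it in a closed connected symplectic manifold $X$. Then $b_2^+(X)\geq2$.

Let $A_0$ be a boundary connected sum of $s$ copies of $S^1\times D^3$, a ball if $s=0$, placed inside a small ball in $B_0$.
Join $\partial A_0$ to the hypersurfaces $\{0\}\times Y_i$ by disjoint arcs in the interior of $V$ which otherwise avoid $A_0,\ldots,A_r$.
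Let $V_-$ be the union of $A_0,\ldots,A_r$ and thin neighbourhoods of the arcs. The frontier of $V_-$ in $V$, with the boundary orientation,
is the connected sum $N$. Take an outer collar of it, and let $V_+$ be the closure of what remains of $V$.

Clearly $\gamma$ bounds in $V_-$. By general position $\gamma_i$ bounds a $2$-chain in $B_i$ that misses the arcs, so $\gamma$ bounds in $V_+$ too.
Finally, $\phi_0$ bounds in $A_0$, and hence $\langle c_1(X),\phi\rangle=-\sum_{i=1}^r\Thur{\phi_i}$.
\end{proof}

\section{Embedded surfaces in circle bundles}
Let $p\colon W\to N$ be a circle bundle. Taking preimages of links defines a map $p^!\colon H_1(N)\to H_2(W)$.
We fix its sign by $\sigma\cdot p^!\gamma=p_*\sigma\cdot\gamma$. It fits into the exact Gysin sequence
\[ \IZ\xrightarrow{\ \PD(e)\ }H_1(N)\xrightarrow{\ p^!\ }H_2(W)\xrightarrow{\ p_*\ }H_2(N)\xrightarrow{\ e\ }\IZ. \]
In particular $p_*\sigma=0$ implies $\sigma\cdot\sigma=0$. This section is devoted to the main theorem.

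\begin{thm}\label{Thm:Main}
Every admissible class $\sigma\in H_2(W)$ satisfies
\[ \Comp(\sigma)\geq|\sigma\cdot\sigma|+\Thur{p_*\sigma}. \]
\end{thm}

We first describe the spherical classes. Then we prove the inequality for trivial bundles, next for surfaces avoiding a suitable link,
and finally in general.

\subsection{Finite covers and spheres}
\begin{lem}\label{Lem:Covers}
Let $g\colon M\to N$ be a cover of finite degree $D$, let $\widetilde g\colon g^*W\to W$ be the induced cover, and put
$\widetilde\sigma=\widetilde g^!\sigma$. Then $\Comp(\widetilde\sigma)\leq D\Comp(\sigma)$, and the right hand side of \eqref{Ineq} for
$\widetilde\sigma$ is $D$ times that for $\sigma$. If $\sigma$ is admissible, so is $\widetilde\sigma$.
\end{lem}
\begin{proof}
Taking the preimage of a surface multiplies $\chi_-$ and the self-intersection by $D$. The projection of $\widetilde\sigma$ is $g^!p_*\sigma$,
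which has norm $D\Thur{p_*\sigma}$. The last claim follows from $\widetilde\sigma\cdot\rho=\sigma\cdot\widetilde g_*\rho$.
\end{proof}

\begin{defn}
Let $S\subset N$ be a closed embedded surface such that $e$ vanishes on each component. A \emph{lift} $\widetilde S\subset W$ is the image of a section over $S$.
A \emph{lifted sphere} is a lift of an embedded sphere.
\end{defn}
Lifts have trivial normal bundle. The lift of a sphere is unique up to homotopy.

\begin{lem}\label{Lem:Spheres}
\begin{enumerate}
\item Let $R\subset N$ be a sphere which splits $N$ into $A$ and $A'$, and let $c$ be the component of
$\PD(e)\in H_1(A)\oplus H_1(A')$ in $H_1(A)$. Then $[\widetilde R]=\pm p^!c$.
\item If $e$ vanishes on all spherical classes of $N$, then the lifts of the standard spheres generate the group of spherical classes of $W$.
\item Otherwise, $p^!H_1(N;\IQ)$ is spanned by classes of lifted spheres.
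\end{enumerate}
\end{lem}
\begin{proof}
(1) Extend the section over $R$ to a generic section $u$ of the associated complex line bundle over $A$. Its zero set is a link $C$ representing $c$.
The closure of the image of $u/|u|$ is a $3$-chain with boundary $\pm\widetilde R\pm p^{-1}(C)$.

(2) The map $\pi_2(W)\to\pi_2(N)$ is injective and $\pi_1(W)\to\pi_1(N)$ is onto. So the lifts of the standard spheres generate
$\pi_2(W)$ as a $\pi_1(W)$-module.

(3) There is a non-separating standard sphere $R_0$ with $q=e(R_0)\neq0$. Let $\delta$ be a knot meeting $R_0$ transversely in one point.
A regular neighbourhood $A$ of $R_0\cup\delta$ is a punctured $S^1\times S^2$, and the component of $\PD(e)$ in $H_1(A)$ is $\pm q[\delta]$.
By (1), the lift of $\partial A$ represents $\pm q\,p^![\delta]$. The classes of such knots $\delta$ generate $H_1(N)$.
\end{proof}

\subsection{The trivial bundle}
We identify $H_2(N)$ with a subgroup of $H_2(S^1\times N)$ by means of a slice.

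\begin{prop}\label{Prop:Product}
Theorem~\ref{Thm:Main} holds for $W=S^1\times N$.
\end{prop}
\begin{proof}
By Lemmas~\ref{Lem:PosBetti} and~\ref{Lem:Covers} we may assume that all $Y_i$ have $b_1>0$. Give $W$ the product orientation.
A reflection of $S^1$ changes the sign of $\sigma\cdot\sigma$ and preserves admissibility, $\Comp(\sigma)$ and $\phi:=p_*\sigma$.
So we may also assume $\sigma\cdot\sigma\geq0$.

Let $\Sigma$ be an embedded representative of $\sigma$. Cut $W$ along a slice transverse to $\Sigma$. This gives a surface $C\subset[0,1]\times N$ with
$\partial C=\{1\}\times K-\{0\}\times K$ for a possibly empty oriented link $K$. The cycle $C-[0,1]\times K$ represents $\phi$, and $\sigma=\phi+[S^1\times K]$. Thus
\[ \sigma\cdot\sigma=2\,\phi\cdot[S^1\times K]. \]
As $\sigma$ is admissible, $K$ has zero intersection with the spherical classes of $N$.
Apply Proposition~\ref{Prop:Embed} to $\phi$ and $[K]$. Being null-homologous on both sides, $K$ bounds properly embedded surfaces $F_\pm\subset V_\pm$.
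Orient them so that $F_-\cup([0,1]\times K)\cup F_+$ is a cycle, and let $\tau\in H_2(X)$ be its class.
Then $2\,\phi\cdot\tau=\sigma\cdot\sigma$, because the intersection takes place in $[0,1]\times N$.

Stack $n$ copies of $C$ and rescale the interval to get $C_n\subset[0,1]\times N$. The closed embedded surface $\Sigma_n=F_-\cup C_n\cup F_+$ represents
$\tau+n\phi$. Since $\phi\cdot\phi=0$, we have
\[ \Sigma_n\cdot\Sigma_n=\tau\cdot\tau+n\,\sigma\cdot\sigma. \]
Moreover $\chi(\Sigma_n)=n\chi(\Sigma)+\chi(F_-)+\chi(F_+)$. A sphere component of $\Sigma_n$ either contains a component of $F_\pm$, or
it is one of the at most $n$ copies in $C_n$ of a sphere component of $\Sigma$. Therefore $\chi_-(\Sigma_n)\leq n\chi_-(\Sigma)+\kappa$ with $\kappa$ independent of $n$.
Theorem~\ref{Thm:Adjunction} yields
\[ n\chi_-(\Sigma)+\kappa\geq\tau\cdot\tau+n\,\sigma\cdot\sigma+n\Thur\phi-|\langle c_1(X),\tau\rangle|. \]
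Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{Removing the Euler class}
\begin{lem}\label{Lem:DisjointLink}
Suppose that $e$ vanishes on all spherical classes of $N$. Let $L\subset N$ be a link with $[L]=\lambda\PD(e)$ in $H_1(N;\IQ)$ for an integer $\lambda\geq1$.
If an embedded surface $\Sigma\subset W\setminus p^{-1}(L)$ represents an admissible class $\sigma\in H_2(W)$, then
\[ \chi_-(\Sigma)\geq|\sigma\cdot\sigma|+\Thur{p_*\sigma}. \]
\end{lem}
\begin{proof}
Discard the components of $L$ which are torsion in $H_1(N)$. Let $E$ be the complement of a thin open tubular neighbourhood of $L$, so that
$p(\Sigma)$ lies in the interior of $E$. We claim that $\partial E$ is incompressible. If a meridian bounded a disc in $E$, some sphere $R\subset N$ would meet $L$
exactly once, contradicting $R\cdot L=\lambda\,e(R)=0$. If another slope bounded a disc, the corresponding component of $L$ would be torsion.
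By the loop theorem the components of $\partial E$ are thus $\pi_1$-injective.

The class $\PD[L]$ restricts to zero on $E$, so $e|_E$ is torsion. Hence it is the Bockstein of a class in $H^1(E;\IZ/m\IZ)$ for some $m\geq1$, and it vanishes
on a finite cover $M_0\to E$. Trivialising the pulled back bundle gives a cover
\[ q\colon S^1\times M_0\to p^{-1}(E) \]
of some degree $D$. Let $M$ be the double of $M_0$, or $M_0$ itself if $L$ is empty. We view $\widehat\Sigma=q^{-1}(\Sigma)$ as a surface in $S^1\times M$.

The class of $\widehat\Sigma$ is admissible. To see this, make a map $S^2\to M$ transverse to $\partial M_0$. The tori in $\partial M_0$ are $\pi_1$-injective in $M$, so
all circles of intersection are null-homotopic in $\partial M_0$. Cutting along them and capping off writes the class of the sphere as a sum of spherical classes of the two halves.
Those of the second half miss $\widehat\Sigma$. A spherical class $\rho$ of $S^1\times M_0$ satisfies $\widehat\Sigma\cdot\rho=\sigma\cdot q_*\rho=0$.

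Folding the double and projecting gives a map $M\to N$ which sends the projection of $[\widehat\Sigma]$ to $D\,p_*\sigma$.
By Proposition~\ref{Prop:Product} and Theorem~\ref{Thm:Gabai},
\[ D\chi_-(\Sigma)=\chi_-(\widehat\Sigma)\geq D|\sigma\cdot\sigma|+D\Thur{p_*\sigma}.\qedhere \]
\end{proof}

\subsection{Piping along a graph}
A finite embedded graph $\Gamma\subset N$ is \emph{transverse} to a surface $\Sigma\subset W$ if $p|_\Sigma$ misses the vertices and is transverse to the edges.
The next lemma extends Nagel's piping construction \cite{Nagel14} from loops to graphs. Its point is that the cost does not depend on the classes $c_j$.

\begin{lem}\label{Lem:Piping}
Let $\Gamma\subset N$ be a graph with components $\Gamma_j$ which is transverse to a closed embedded surface $\Sigma\subset W$, and let $m=|\Sigma\cap p^{-1}(\Gamma)|$.
Let $c_j\in H_1(\Gamma_j)$ satisfy $p_*[\Sigma]\cdot c_j=0$. Then there are a link $L$ representing $\sum_jc_j$ and an embedded surface $\Sigma'\subset W\setminus p^{-1}(L)$ with
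$[\Sigma']=[\Sigma]$ in $H_2(W)$ and $\chi_-(\Sigma')\leq\chi_-(\Sigma)+2m$.
\end{lem}
\begin{proof}
After a small isotopy of $\Sigma$, the $m$ points have distinct images in $\Gamma$. Take disjoint thin handlebody neighbourhoods $H_j$ of the $\Gamma_j$.
Then $\Sigma\cap p^{-1}(H_j)$ is the image of a section over a union $\Delta_j\subset H_j$ of disjoint meridian discs. The bundle over $H_j$ is trivial and
every map $\Delta_j\to S^1$ is null-homotopic. So this section extends to a section $u_j$ over $H_j$.

Orient $\Delta_j$ by $\Sigma$ and apply Lemma~\ref{Lem:Fold} in $H_j$ to obtain $\Delta_j'$. Let $\Sigma'$ be the result of replacing each $u_j(\Delta_j)$ by $u_j(\Delta_j')$.
It is embedded and homologous to $\Sigma$. We have added at most $m$ pipes, and each raises $\chi_-$ by at most $2$.
The intersection numbers of $c_j$ with the components of $\Delta_j'$ are equal and add up to $p_*[\Sigma]\cdot c_j=0$, so they all vanish.
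By Lemma~\ref{Lem:Link} the class $c_j$ is represented by a link in the interior of $H_j$ which misses $\Delta_j'$. Let $L$ be the union of these links.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Put $\phi=p_*\sigma$. If $e$ is non-zero on a spherical class, then Lemma~\ref{Lem:Spheres}(3) and admissibility give
$\phi\cdot\gamma=\sigma\cdot p^!\gamma=0$ for all $\gamma\in H_1(N)$. Then $\phi=0$ and $\sigma\cdot\sigma=0$, and there is nothing to prove.

So assume that $e$ vanishes on all spherical classes. This property passes to finite covers. We can write $\PD(e)=\sum_ic_i$ with $c_i\in H_1(Y_i^\circ)$.
By Lemma~\ref{Lem:Spheres}(1) the classes $p^!c_i$ are spherical, so
\begin{equation}\label{Eq:Balanced}
\phi\cdot c_i=0\quad\text{for all }i.
\end{equation}
Let $I$ be the set of those $i$ for which $c_i$ is non-torsion. For $i\in I$ the manifold $Y_i$ is irreducible with infinite fundamental group, hence aspherical.
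Let $\Sigma$ be an embedded representative of $\sigma$. For each $i\in I$ choose a wedge of circles $\Theta_i$ in the interior of $Y_i^\circ$
which carries $\pi_1(Y_i^\circ)$ and is transverse to $\Sigma$. Let $m$ be the number of points of $\Sigma$ over $\bigcup_i\Theta_i$.

Fix $\eps>0$ and a cofinal tower $g_k\colon N_k\to N$, of degrees $D_k$. It induces a cofinal tower in each subgroup $\pi_1(Y_i^\circ)$.
Let $P$ run through the components of $g_k^{-1}(Y_i^\circ)$ for all $i\in I$, and let $D_P$ be the degree of $P\to Y_i^\circ$. Then $\sum_PD_P\leq rD_k$.
For $k$ large, Proposition~\ref{Prop:Sparse} provides connected graphs $\Gamma_P\subset P\cap g_k^{-1}(\Theta_i)$ with at most $\eps D_P$ edges such that
$H_1(\Gamma_P;\IQ)\to H_1(P;\IQ)$ is onto.

Let $c_P\in H_1(P)$ be the transfer of $c_i$. Then $\sum_Pc_P=\PD(g_k^*e)$ in rational homology, and \eqref{Eq:Balanced} gives
$g_k^!\phi\cdot c_P=D_P\,\phi\cdot c_i=0$. Choose $\lambda\geq1$ such that each $\lambda c_P$ is the image of an integral class of $\Gamma_P$.
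The preimage $\Sigma_k\subset g_k^*W$ of $\Sigma$ has at most $m$ points over any edge, and so at most $rm\eps D_k$ points over $\bigcup_P\Gamma_P$.

Lemma~\ref{Lem:Piping} turns $\Sigma_k$ into a homologous surface $\Sigma'$ lying over the complement of a link in the rational class $\lambda\PD(g_k^*e)$.
By Lemmas~\ref{Lem:Covers} and~\ref{Lem:DisjointLink},
\[ D_k\chi_-(\Sigma)+2rm\eps D_k\geq\chi_-(\Sigma')\geq D_k\left(|\sigma\cdot\sigma|+\Thur\phi\right). \]
The numbers $r$ and $m$ do not depend on $\eps$. Dividing by $D_k$ and letting $\eps\to0$ proves the theorem.
\end{proof}

\section{Sharpness of the estimate}
\subsection{The range of the inequality}
\begin{thm}\label{Thm:Range}
For a circle bundle $p\colon W\to N$ the following are equivalent.
\begin{enumerate}
\item Inequality \eqref{Ineq} holds for all $\sigma\in H_2(W)$.
\item Every spherical class of $W$ is torsion.
\item Either $b_2(W)=0$, or $N$ has no summand $S^1\times S^2$ and $e$ is non-torsion on at most one prime summand.
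\end{enumerate}
\end{thm}
\begin{proof}
If $b_2(W)=0$, all three statements hold. So let $b_2(W)>0$. Then $p^!$ is rationally non-zero, since otherwise its adjoint $p_*$ would vanish too,
contradicting the Gysin sequence.

If $e$ is non-zero on a spherical class, then (3) fails, and by Lemma~\ref{Lem:Spheres}(3) some lifted sphere is non-torsion.
Otherwise write $\PD(e)=\sum_ic_i$ as above. The spherical classes of $W$ are generated by the classes $p^!c_i$ and the lifts of the $s$ non-separating standard spheres.
The latter are non-torsion, because their projections are. The rational kernel of $p^!$ is spanned by $\sum_ic_i$, so all $p^!c_i$ are torsion exactly when at most one
$c_i$ is non-torsion. Thus (2) and (3) are equivalent, and if they fail, then some lifted sphere $\widetilde R$ is non-torsion.

Theorem~\ref{Thm:Main} shows that (2) implies (1). Conversely, given $\widetilde R$ as above, choose a connected surface $F\subset W$ of positive genus with $b=F\cdot\widetilde R>0$.
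After adding tubes to $F$ along arcs in $\widetilde R$, the two surfaces meet in exactly $b$ points. Resolving the intersections of $F$ with $n$ parallel copies of $\widetilde R$ gives
\[ \Comp([F]+n[\widetilde R])\leq\chi_-(F)+2nb-2n. \]
The square of this class is $F\cdot F+2nb$. So \eqref{Ineq} fails for large $n$.
\end{proof}

\subsection{Upper bounds}
The surfaces in the next lemma are those used by Kronheimer \cite{Kronheimer99} and Friedl-Vidussi \cite[Section 4]{FV14}.

\begin{lem}\label{Lem:Model}
Let $S\subset N$ be an embedded surface representing $p_*\sigma$ such that $e$ vanishes on each component $S_j$. Choose a lift $\widetilde S$, write
$\sigma=[\widetilde S]+p^!\gamma$, and put $n_j=S_j\cdot\gamma$. Let $\nu$ be the number of spheres $S_j$ with $n_j\neq0$. Then
\[ \sigma\cdot\sigma=2\sum_jn_j\qquad\text{and}\qquad\Comp(\sigma)\leq\chi_-(S)+2\sum_j|n_j|-2\nu. \]
\end{lem}
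\begin{proof}
The class $\gamma$ exists by the Gysin sequence. Both $[\widetilde S]$ and $p^!\gamma$ have square zero, which gives the equation.
Represent $\gamma$ by a link as in Lemma~\ref{Lem:Link}. The tori over this link meet $\widetilde S$ transversely in $\sum_j|n_j|$ points.
Resolving one of these points lowers the Euler characteristic by $2$. The only spheres left in the end are the lifts of the spheres $S_j$ with $n_j=0$.
\end{proof}

\begin{prop}\label{Prop:Upper}
Let $\sigma\in H_2(W)$, and let $S\subset N$ be an embedded surface representing $p_*\sigma$.
\begin{enumerate}
\item If the components of $S$ are homologous to each other, then $\Comp(\sigma)\leq|\sigma\cdot\sigma|+\chi_-(S)$.
\item In general, $\Comp(\sigma)\leq|\sigma\cdot\sigma|+\chi_-(S)+2h(S)$.
\item If $p_*\sigma$ is spherical and $\sigma\cdot\sigma\neq0$, then $\Comp(\sigma)<|\sigma\cdot\sigma|$.
\end{enumerate}
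\end{prop}
\begin{proof}
In (1), the equation $e(p_*\sigma)=0$ shows that $e$ vanishes on each component. Lemma~\ref{Lem:Model} applies with all $n_j$ equal.
For (2), apply (1) to the surface $S'$ of Lemma~\ref{Lem:Fold}, whose components are homologous by Poincar\'e duality.
In (3) we can start from a union of parallel copies of standard spheres. Then $S'$ consists of spheres, and $\nu\geq1$ in Lemma~\ref{Lem:Model}.
\end{proof}

\begin{cor}\label{Cor:Seifert}
Let $N$ be irreducible, and either Seifert fibred or covered by a torus bundle. Then $\Comp(\sigma)=|\sigma\cdot\sigma|+\Thur{p_*\sigma}$ for every circle bundle $p\colon W\to N$ and every $\sigma\in H_2(W)$.
\end{cor}
\begin{proof}
By Theorem~\ref{Thm:Main} and Proposition~\ref{Prop:Upper}(1), applied to parallel copies, it suffices to find a connected norm minimising surface for each primitive $\phi\in H_2(N)$.
Let $N$ be Seifert fibred. If $\phi$ pairs non-trivially with the Seifert fibres, it is the class of the connected fibre of a fibration over $S^1$, which is norm minimising \cite{Thurston86}.
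Otherwise $\PD(\phi)$ is pulled back from a primitive class of the base surface. That class is dual to a two-sided simple closed curve, and so $\phi$ is represented by a vertical torus.

If $N$ is not Seifert fibred, it is a Sol manifold and $b_1(N)\leq1$. Then any non-separating component of a norm minimising surface for $\phi$ represents $\pm\phi$.
\end{proof}

A sphere that meets $\sigma$ allows us to save a fixed fraction of the self-intersection.

\begin{lem}\label{Lem:Saving}
Let $R\subset N$ be a non-separating sphere with $e(R)=0$ and $b=\sigma\cdot\widetilde R>0$. Suppose that $p_*\sigma$ is not spherical and is represented by an embedded surface $S$ disjoint from $R$. Then
\[ \Comp(\sigma)\leq\left(1-\tfrac1b\right)|\sigma\cdot\sigma|+\chi_-(S)+(4b+2)\,h(S). \]
\end{lem}
\begin{proof}
Let $a$ be the integer obtained by rounding $(\sigma\cdot\sigma)/(2b)$ towards zero. Let $M$ be the complement of a thin open bicollar of $R$.
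Add to $S$ a family of $|a|$ boundary parallel spheres in $M$ of total class $-a[R]$, and apply Lemma~\ref{Lem:Fold} in $M$.
We get a surface $S'$ with components $S_1',\ldots,S_d'$ which represents $p_*\sigma-a[R]$.

The boundary of each region of $M\setminus S'$ is null-homologous, and the two spheres in $\partial M$ have the classes $[R]$ and $-[R]$ in $H_2(N)$.
If the dual graph were a path, all $[S_j']$ would be multiples of $[R]$, and $p_*\sigma$ would be spherical. So it is a cycle, and any two of the classes $[S_j']$ differ by $0$ or $\pm[R]$.
Hence $p_*\sigma\equiv d[S_j']$ modulo $[R]$. It follows that $e(S_j')=0$ and that no $S_j'$ is a sphere. In particular $d\leq h(S)$.

Apply Lemma~\ref{Lem:Model} to the union of $S'$ and $|a|$ spheres in the bicollar of total class $a[R]$. The resulting class $\gamma$ has $R\cdot\gamma=b$.
So the numbers $n_j=S_j'\cdot\gamma$ differ from each other by at most $b$, and their sum $\frac12\sigma\cdot\sigma-ab$ has absolute value less than $b$.
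Thus $|n_j|\leq2b$, and
\[ \Comp(\sigma)\leq\chi_-(S')+4bd+2|a|(b-1). \]
The claim follows from $\chi_-(S')\leq\chi_-(S)+2h(S)$ and $2|a|b\leq|\sigma\cdot\sigma|$.
\end{proof}

\subsection{The limit over finite covers}
\begin{thm}\label{Thm:Stable}
Let $g_k\colon N_k\to N$ be a cofinal tower, of degrees $D_k$, and let $\sigma_k\in H_2(g_k^*W)$ be the transfer of $\sigma\in H_2(W)$. Then
\[ \lim_{k\to\infty}\frac{\Comp(\sigma_k)}{D_k}\leq|\sigma\cdot\sigma|+\Thur{p_*\sigma}, \]
with equality if and only if $\sigma$ is admissible or $\sigma\cdot\sigma=0$.
\end{thm}
\begin{proof}
By Lemma~\ref{Lem:Covers} the sequence is non-increasing, so the limit exists. Let $S$ be a norm minimising surface for $p_*\sigma$, compressed as far as possible.
By the loop theorem its components are $\pi_1$-injective. The number of components over a component $S_j$ in $N_k$ is $D_k$ divided by the order of the image of $\pi_1(S_j)$ in the deck group.
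This order tends to infinity unless $S_j$ is a sphere. Hence
\begin{equation}\label{Eq:Few}
h\left(g_k^{-1}(S)\right)/D_k\to0,
\end{equation}
and the inequality follows from Proposition~\ref{Prop:Upper}(2). Equality follows from Theorem~\ref{Thm:Main} if $\sigma$ is admissible, and from Theorem~\ref{Thm:Gabai} if $\sigma\cdot\sigma=0$.

Now suppose that $\sigma$ is not admissible and $\sigma\cdot\sigma\neq0$. Then $p_*\sigma\neq0$. By part (2) or (3) of Lemma~\ref{Lem:Spheres}, there is a lifted sphere $\widetilde R$ with $b=\sigma\cdot\widetilde R>0$.
If $R$ separates $N$, both sides have non-trivial fundamental group by Lemma~\ref{Lem:Spheres}(1). For large $k$ all vertices of the dual graph of $g_k^{-1}(R)$ then have valence at least two,
so some component of $g_k^{-1}(R)$ is non-separating. Its lift still has intersection number $b$ with $\sigma_k$. Replacing $N$ by $N_k$, we may assume that $R$ is non-separating.
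The same then holds for all components of its preimages.

Make $S$ disjoint from $R$ by surgeries along innermost discs in $R$. These only split off spheres and do not change the images of the fundamental groups of the other components.
So $S$ remains norm minimising and \eqref{Eq:Few} remains true. If some $g_k^!p_*\sigma$ is spherical, the limit is less than $|\sigma\cdot\sigma|$ by Proposition~\ref{Prop:Upper}(3).
Otherwise apply Lemma~\ref{Lem:Saving} in $N_k$ to $g_k^{-1}(S)$ and one component of $g_k^{-1}(R)$. By \eqref{Eq:Few} the limit is at most
$(1-\frac1b)|\sigma\cdot\sigma|+\Thur{p_*\sigma}$. In both cases the inequality is strict.
\end{proof}

\subsection{Products in which the inequality is strict}
The idea is to place the pieces of a class so far apart that a surface can connect them only by wasting genus.

\begin{thm}\label{Thm:Examples}
For every $n$ there are a closed hyperbolic $3$-manifold $N$ and a class $\sigma\in H_2(S^1\times N)$ with $\sigma\cdot\sigma=0$ and $\Comp(\sigma)\geq\Thur{p_*\sigma}+n$.
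\end{thm}
\begin{proof}
We may take $n\geq2$ even. Let $Y$ be a closed hyperbolic $3$-manifold whose fundamental group maps onto a free group of rank two; by \cite{Agol13} every closed hyperbolic $3$-manifold has such a finite cover.
Realise the epimorphism by a map to $S^1\vee S^1$. Among the components of the preimages of two regular values, one in each circle, we find disjoint connected surfaces $S$ and $F$ with linearly independent classes.
Then $Y\setminus(S\cup F)$ is connected, so there is a knot $\delta\subset Y\setminus F$ with $S\cdot\delta=1$. Fix a bicollar $C=[0,1]\times F$ disjoint from $S\cup\delta$.
Fix $\eps>0$ such that every loop of length less than $\eps$ in a level $\{t\}\times F$ is null-homotopic in that level.

Let $N$ be the $nl$-fold cyclic cover of $Y$ dual to $F$, where $l$ will be chosen large. It is a cyclic chain in which copies of $Y\setminus C$ alternate with copies of $C$.
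For $1\leq i\leq n$ let $S_i$ and $\delta_i$ be the copies of $S$ and $\delta$ in the $il$-th copy of $Y\setminus C$. Put
\[ \phi=\sum_i[S_i],\qquad\gamma=n\sum_i(-1)^i[\delta_i],\qquad\sigma=\phi+p^!\gamma. \]
Then $\sigma\cdot\sigma=2\,\phi\cdot\gamma=0$. Let $\Sigma$ be a representative of minimal complexity. Proposition~\ref{Prop:Upper}(2) bounds $\chi_-(\Sigma)$ by
$B=n\chi_-(S)+2n$, which does not depend on $l$. Assume for a contradiction that $\chi_-(\Sigma)<\Thur\phi+n$.

\emph{Cutting the surface.} Since $N$ is aspherical and abelian subgroups of $\pi_1(N)$ are cyclic, singular spheres and tori in $N$ are null-homologous.
So the union $Z$ of the components of $\Sigma$ of genus at least two still projects to $\phi$. A surface of genus $g\geq2$ has a one-vertex triangulation with $4g-2\leq3(2g-2)$ triangles.
Straightening the triangles and smoothing, we homotope $p|_Z$ to a smooth map $f\colon Z\to N$ of area at most $3\pi B+1$.

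There are $l$ copies of $C$ between $S_i$ and $S_{i+1}$, with indices modulo $n$, and one of them contains at most $1/l$ of this area.
By the coarea formula, for $l$ large in terms of $B$, $\eps$ and $C$, this copy has a level $F_i$ transverse to $f$ such that $f$ restricted to $f^{-1}(F_i)$ has total length less than $\eps$.
Fix such an $l$. The surfaces $F_i$ divide $N$ into compact pieces $U_1,\ldots,U_n$, where $S_i\cup\delta_i$ lies in the interior of $U_i$.
Cut $Z$ along all curves of all $f^{-1}(F_i)$ and cap off by singular discs in the $F_i$. We obtain a singular surface $Z'$ which represents $\phi$,
and each of its components maps into a single piece.

\emph{Finding an undisturbed piece.} Call a component $T$ of $Z$ \emph{broken} if one of the cutting curves is essential in it. Let $T'\subset Z'$ be the surface that arises from $T$.
If $T$ is broken, then $\chi_-(T)-\chi_-(T')\geq2$. As the total genus does not increase, this difference is also at least $2h(T')-2$. So it is at least $h(T')$.
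If $T$ is not broken, then $T'$ consists of spheres and one \emph{main component} of the same genus as $T$.
Theorem~\ref{Thm:Gabai} gives $\chi_-(Z)-\chi_-(Z')\leq\chi_-(\Sigma)-\Thur\phi<n$. Therefore there is a piece $U_i$ to which the broken components contribute only spheres.

\emph{The contradiction.} Let $A\subset\Sigma$ be the union of the unbroken components of $Z$ whose main component maps into $U_i$. Write $[A]=\psi+p^!\alpha$.
The class $\psi$ is represented by a cycle in $U_i$, and $\phi-\psi$ by a cycle outside the interior of $U_i$.
Up to sign, $\alpha$ is represented by the intersection of $A$ with a slice, so it lies in $f_*H_1(A)$. The cutting curves on $A$ bound discs in $A$, and $H_1(A)$ is carried by the complement of these discs.
Hence $\alpha$ is represented in the interior of $U_i$. It follows that
\[ \phi\cdot\alpha=\psi\cdot\alpha\qquad\text{and}\qquad\psi\cdot\gamma=(-1)^in\,\psi\cdot\delta_i=(-1)^in\,\phi\cdot\delta_i=(-1)^in. \]
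Since $A$ is disjoint from the rest of $\Sigma$,
\[ 2\,\psi\cdot\alpha=A\cdot A=A\cdot\sigma=\psi\cdot\gamma+\phi\cdot\alpha=(-1)^in+\psi\cdot\alpha. \]
Thus $|A\cdot A|=2n$. Theorem~\ref{Thm:Main}, applied to $A$ and to $\Sigma\setminus A$, now gives
\[ \chi_-(\Sigma)\geq2n+\Thur\psi+\Thur{\phi-\psi}\geq2n+\Thur\phi, \]
contrary to our assumption.
\end{proof}

\end{document}
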